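\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\uS}{\underline{\Sigma}}
\newcommand{\uF}{\underline{F}}
\newcommand{\MM}{\mathbf{M}}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\ord}{ord}

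\title{Geometric Index Reduction for Differential Algebraic Equations by Extension of Derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the index reduction theorem of D'Alfonso, Jeronimo, Ollivier, Sedoglavic and Solern\'o. A quasi-regular DAE system with prime prolongation ideals is generically equivalent to a semi-explicit system of index~$1$ with a single algebraic constraint, and a Kronecker-type algorithm computes this system. We keep the hypotheses, the output and the complexity bounds. The proof rests on the extension of derivations in characteristic zero and on one Jacobian determinant.
\end{abstract}

\section{Introduction}

Let $\K$ be a differential field of characteristic $0$. We study square systems of differential algebraic equations (DAE)
\[
\Sigma:=\left\{\begin{array}{ccl}
f_1(X,\dot X,\dots,X^{(e)})&=&0,\\
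&\vdots&\\
f_n(X,\dot X,\dots,X^{(e)})&=&0,
\end{array}\right.
\]
where $X=\{x_1,\dots,x_n\}$, $e\ge1$, and $F=\{f_1,\dots,f_n\}$ consists of polynomials over $\K$.

Such a system may impose constraints that only appear once its equations are differentiated. The \emph{differentiation index} counts the differentiations needed to find them all. Numerical methods work best when the index is small (see \cite{BCP}), and there are several classical procedures for lowering it (see for instance \cite{Gear,KM,MS}). D'Alfonso, Jeronimo, Ollivier, Sedoglavic and Solern\'o \cite{DJOSS} gave a symbolic one. They prolong $\Sigma$, specialize some high derivatives, and parametrize the resulting variety by a hypersurface, on which $\Sigma$ becomes a vector field. A related construction is Ritt's resolvent \cite{Ritt}.

\paragraph{Main contributions.}
We reprove the main result of \cite{DJOSS}, which is spread there over Propositions 7--10 and Theorems 12 and 13. Write $\sigma$ for the index of $\Sigma$, $r$ for the order of the differential ideal $[F]$, and $\cS$ for the variety defined by the elements of $[F]$ of order at most $e$. The $e$-jet of a function $\varphi$ is $j^e\varphi=(\varphi,\dot\varphi,\dots,\varphi^{(e)})$.

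\begin{theorem}\label{main}
Suppose that $\Sigma$ satisfies the primality and quasi-regularity hypotheses of Section~\ref{hyp}. There are a system in $r+1$ unknowns $U=\{u_1,\dots,u_r\}$ and $v$,
\[
\uS:\qquad g_i(U,v)\,\dot u_i=a_i(U,v)\quad(1\le i\le r),\qquad q(U,v)=0,
\]
a dense Zariski open subset $\cG$ of the hypersurface $\{q=0\}$ on which the $g_i$ and $\partial q/\partial v$ do not vanish, and a regular map $\Theta:\cG\to\cS$, with the following properties.
\begin{enumerate}
\item The differentiation index of $\uS$ is $1$.
\item A probabilistic algorithm computes $\sigma$, $\uS$ and $\Theta$ from $F,\dot F,\dots,F^{(\sigma)}$, within the bounds of Proposition~\ref{cost}.
\end{enumerate}
If $\K\subset\C$ has the zero derivation, then moreover:
\begin{enumerate}
\setcounter{enumi}{2}
\item For every analytic solution $\psi$ of $\uS$ with values in $\cG$, the function $\Theta\circ\psi$ is the $e$-jet of a solution of $\Sigma$.
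\item Every point of a dense Zariski open subset of $\cS$ is the $e$-jet at $0$ of exactly one germ of analytic solution of $\Sigma$, and this germ arises as in~(3).
\end{enumerate}
\end{theorem}

The construction of $\uS$ is the one in \cite{DJOSS}; our contribution is the proof. The original proof, the only one we know, has three substantial parts. We replace each by a short argument.

\begin{itemize}
\item The control of the index and of the Hilbert--Kolchin regularity comes in \cite{DJOSS} from the rank theory of \cite{DJMS} and from characteristic sets. We obtain both by extending one derivation (Proposition~\ref{key}). This device is not new: it is the prolongation of a differential kernel, due to Lando \cite[Propositions 1 and 3]{Lando}, who followed Cohn's work on difference kernels. See \cite[\S2]{GL} for a recent account, and \cite{PP} for a use of the same idea in model theory.
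\item The specialization is justified in \cite{DJOSS} by a long appendix of Bertini-type results. A standard dimension count for the zeros of one determinant is enough (Lemma~\ref{spec}).
\item The solutions are compared in \cite{DJOSS} through auxiliary minimal polynomials and an existence and uniqueness theorem for implicit systems. We observe that the coordinate ring of $\cG$ is a differential ring that receives a differential homomorphism from $\K\{X\}/[F]$. Only Cauchy's theorem for explicit equations is then needed.
\end{itemize}

No result of \cite{DJOSS} or \cite{DJMS} is used. Besides textbook facts, we rely only on the polynomial system solvers of \cite{GLS,Schost}, as \cite{DJOSS} does, and only for part~(2). Two statements of \cite{DJOSS} need a qualification; see Remarks~\ref{denominators} and~\ref{local}.

\paragraph{Outline.}
Section~\ref{prelim} fixes the hypotheses and determines the differential field of $\Sigma$. Section~\ref{field} constructs $\uS$ and proves parts (1) and (2) of Theorem~\ref{main}. Section~\ref{solutions} proves parts (3) and (4). The appendix contains the specialization lemma. References to \cite{DJOSS} follow the numbering of the arXiv version of August 2010.

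\section{Preliminaries}\label{prelim}

\subsection{Notation and standard facts}

We write $\delta$ for the derivation of $\K$, $\K\{X\}$ for the ring of differential polynomials, and $\dot p$ for the total derivative of $p$. Put $X^{[j]}=\{X,\dot X,\dots,X^{(j)}\}$, define $F^{[j]}$ likewise, and let $R_j=\K[X^{[j]}]$. \emph{Generic} means outside a proper Zariski closed set. A regular sequence is \emph{reduced} if each of its initial segments generates a radical ideal.

We use the following facts about fields of characteristic $0$.
\begin{itemize}
\item[(F1)] If $E_0\subset E$ and $Z$ is a transcendence basis of $E$ over $E_0$, every derivation $E_0\to E$ extends uniquely to a derivation of $E$ with arbitrarily prescribed values on $Z$ \cite[Ch.~II, \S17]{ZS}.
\item[(F2)] Elements of an extension $E$ of $\K$ are algebraically independent over $\K$ if and only if their differentials are linearly independent in $\Omega_{E/\K}$. If $E=\Frac(\K[Z]/(h_1,\dots,h_m))$, the linear relations among the $dz$, $z\in Z$, are spanned by the rows of the Jacobian matrix $\partial h/\partial Z$ \cite[Ch.~16]{Eis}.
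\end{itemize}

\subsection{The input system --- Primality and quasi-regularity}\label{hyp}

Let $h_1,h_2,\dots$ be the sequence $f_1,\dots,f_n,\dot f_1,\dots,\dot f_n,\dots$. As in \cite{DJOSS}, we assume:
\begin{itemize}
\item[(H1)] \emph{Primality.} Every ideal $(h_1,\dots,h_i)$ is prime. Hence so is $[F]$.
\item[(H2)] \emph{Quasi-regularity.} For every $j\ge0$, the Jacobian matrix of $F^{[j]}$ with respect to $X^{[e+j]}$ has full row rank modulo $[F]$.
\end{itemize}
Let $\LL=\Frac(\K\{X\}/[F])$. By (H2), the differentials of $X^{[e+j]}$ span a subspace of $\Omega_{\LL/\K}$ of dimension at most $(e+j+1)n-(j+1)n=ne$, for every $j$. So by (F2) the \emph{order} of $[F]$ satisfies
\begin{equation}\label{finite}
r=\ord[F]:=\trdeg_\K\LL\le ne.
\end{equation}

\subsection{Differentiation index --- Extending a derivation}

Put $I_0=(0)$ and $I_j=(F^{[j-1]})\subset R_{e+j-1}$ for $j\ge1$. The ideals $I_j\cap R_{e-1}$ increase, and their union is $[F]\cap R_{e-1}$. Since $R_{e-1}$ is Noetherian, the next definition makes sense.

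\begin{definition}\label{defindex}
The \emph{differentiation index} $\sigma$ of $\Sigma$ is the least $j$ with $I_j\cap R_{e-1}=[F]\cap R_{e-1}$.
\end{definition}

\begin{proposition}\label{key}
Suppose that $I_j\cap R_{e-1}=I_{j+1}\cap R_{e-1}$. Then $I_{j+1}\cap R_e=[F]\cap R_e$, and in $\LL$ the elements $X^{(e)}$ are algebraic over $\K(X^{[e-1]})$.
\end{proposition}

\begin{proof}
Let $Q=I_{j+1}\cap R_e$ and $E=\Frac(R_e/Q)$. Denote classes modulo $Q$ by bars, and let $E_0\subset E$ be the subfield generated over $\K$ by the classes of $X^{[e-1]}$. If $p\in R_{e-1}$ lies in $Q$, then $p\in I_j$ by hypothesis, so $\dot p\in I_{j+1}\cap R_e=Q$. Therefore $\bar p\mapsto\overline{\dot p}$ defines a derivation $E_0\to E$ extending $\delta$.

Choose a transcendence basis $z_{1,0},\dots,z_{k,0}$ of $E$ over $E_0$ among the classes of $X^{(e)}$. Adjoin to $E$ new indeterminates $z_{i,l}$, for $1\le i\le k$ and $l\ge1$, and call the resulting field $E'$. By (F1) our derivation extends to $E'$ with $z_{i,l}\mapsto z_{i,l+1}$ for all $l\ge0$.

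Let $\phi:\K\{X\}\to E'$ be the differential $\K$-homomorphism with $\phi(x_i)=\bar x_i$. It sends $x_i^{(l)}$ to its class for every $l\le e$, so $\ker\phi\cap R_e=Q$. Since $F\subset Q$, we get $[F]\subset\ker\phi$, hence $[F]\cap R_e\subset Q$. The opposite inclusion is clear.

If $k>0$, the image of $\phi$, which is a quotient of $\K\{X\}/[F]$, contains the algebraically independent elements $z_{1,0},z_{1,1},\dots$. This contradicts \eqref{finite}. So $k=0$, which is the second assertion.
\end{proof}

\subsection{The order --- Independent variables}

Fix a set $U\subset X^{[e-1]}$ that is a transcendence basis over $\K$ of the subfield $\K(X^{[e-1]})$ of $\LL$.

\begin{corollary}\label{structure}
\begin{enumerate}
\item The index $\sigma$ is the least $j$ with $I_j\cap R_{e-1}=I_{j+1}\cap R_{e-1}$, and $I_{\sigma+1}\cap R_e=[F]\cap R_e$.
\item For each $i$ there is $p_i\in[F]\cap\K[U,x_i^{(e)}]$ such that $s_i:=\partial p_i/\partial x_i^{(e)}\notin[F]$. Its derivative has the form
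\begin{equation}\label{explicit}
\dot p_i=s_i\,x_i^{(e+1)}+t_i,\qquad t_i\in R_e.
\end{equation}
\item We have $\LL=\Frac(R_e/([F]\cap R_e))$, and $U$ is a transcendence basis of $\LL$. In particular $|U|=r$.
\end{enumerate}
\end{corollary}

\begin{proof}
Proposition~\ref{key} applies to $j=\sigma$, and any $j$ to which it applies has $I_j\cap R_{e-1}=[F]\cap R_{e-1}$. This gives (1). It also shows that $x_i^{(e)}$ is algebraic over $\K(U)$. Take for $p_i$ its minimal polynomial with denominators cleared. Since $U$ has order less than $e$, we get \eqref{explicit}. By \eqref{explicit} the subfield $\K(X^{[e]})$ of $\LL$ is stable under differentiation, so it equals $\LL$.
\end{proof}

The prime ideals $I_j\cap R_{e-1}$ thus increase strictly until $j=\sigma$. Their dimensions fall from $ne$ to $r$, so $\sigma\le ne-r$.

\section{A vector field on a hypersurface}\label{field}

\subsection{Prolongation and specialization}

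Put $m=(\sigma+1)n$ and $h=(h_1,\dots,h_m)=F^{[\sigma]}$. A minor that is not in $[F]$ is not in $I_{\sigma+1}$. So by (H2) and (F2), the field $\Frac(R_{e+\sigma}/I_{\sigma+1})$ has transcendence degree $(e+\sigma+1)n-m=ne$. By Corollary~\ref{structure} it contains $\LL$.

Complete $U$ to a transcendence basis $U\cup W$ of this field, with $W\subset X^{[e+\sigma]}$, and let $Y$ be the set of the $m$ remaining variables. Variables of order at most $e$ are algebraic over $\K(U)$, so none of them is in $W$. Thus $R_e\subset\K[U,Y]$. The differentials of $U\cup W$ form a basis, so (F2) gives
\[
\Delta:=\det(\partial h/\partial Y)\notin I_{\sigma+1}.
\]
Give the variables $W$ generic values $w$ in $\K$. Let $J=(h|_w)\subset\K[U,Y]$, and let $\cV$ be the variety of $J$.

\begin{proposition}\label{variety}
\begin{enumerate}
\item The sequence $h|_w$ is a reduced regular sequence, and $\Delta|_w$ lies in no minimal prime of $J$.
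\item For each minimal prime $\fq$ of $J$, the set $U$ is a transcendence basis of $E_\fq:=\Frac(\K[U,Y]/\fq)$, and $\fq\cap R_e=[F]\cap R_e$. Hence $E_\fq$ is a finite extension of $\LL$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) is Lemma~\ref{spec} with $T=W$. It implies that $E_\fq$ has transcendence degree $r$ and that the differentials of $U$ span $\Omega_{E_\fq/\K}$. So $U$ is a transcendence basis.

Specializing $W$ does not change elements of $R_e$, so $[F]\cap R_e=I_{\sigma+1}\cap R_e\subset\fq$. The domain $R_e/([F]\cap R_e)$ is algebraic over $\K[U]$, so each of its nonzero ideals contains a nonzero element of $\K[U]$. As $\fq\cap\K[U]=(0)$, the inclusion $[F]\cap R_e\subset\fq\cap R_e$ is an equality.
\end{proof}

\subsection{A geometric resolution of $\cV$}

By Proposition~\ref{variety}, the ring $\K[\cV]=\K[U,Y]/J$ embeds in
\[
A:=\K(U)\otimes_{\K[U]}\K[\cV]=\prod_\fq E_\fq,
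\]
a finite reduced $\K(U)$-algebra. A generic $\mathbb{Q}$-linear form $v$ in $Y$ separates the geometric points of $A$, and therefore generates $A$. Let $q\in\K[U][v]$ be its minimal polynomial, scaled to have content $1$. Then $q$ is square-free, and $q_v:=\partial q/\partial v$ is a unit of $A=\K(U)[v]/(q)$. So each $y\in Y$ can be written in $A$ as
\[
y=\frac{a_y(U,v)}{b_y(U)\,q_v(U,v)},
\]
with polynomials $a_y$ and $b_y\neq0$. These data form a \emph{parametric geometric resolution} of $\cV$. Put
\[
g=q_v\prod_{y\in Y}b_y,\qquad B=\K[U,v,1/g]/(q),\qquad \cG=\{q=0,\ g\ne0\}.
\]
By Gauss's lemma $\K[U,v]/(q)$ embeds in $A$, where $g$ is a unit. Hence $\cG$ is dense in $\cH=\{q=0\}$, and
\[
R_e/([F]\cap R_e)\subset\K[\cV]\subset B\subset A.
\]
The inclusion of the first ring in $B$ defines the map $\Theta:\cG\to\cS$. Its coordinates are the $u_i$ and the fractions $a_y/(b_yq_v)$ for the variables $y\in Y$ of order at most $e$.

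\subsection{Computing $\sigma$, $U$, $W$ and the resolution}

We count operations in $\K$, including applications of $\delta$. Let $\MM(k)$ be the cost of arithmetic with univariate polynomials of degree $k$, and $\MM_s(k,r)$ the cost of multiplying $r$-variate power series at precision $k$. Let $\omega$ be the exponent of linear algebra over rings, and let $O_{\log}$ ignore logarithmic factors. We use two probabilistic algorithms. Their input consists of $m$ polynomials of degree at most $d$, given by a straight-line program of length $\Lambda$.

\begin{itemize}
\item[(K)] \cite[Theorem 1]{GLS}. Suppose that the polynomials form a reduced regular sequence in $m$ variables, whose initial segments define varieties of degree at most $D$. Then a geometric resolution of their zero set can be computed with
\begin{equation}\label{costK}
O\bigl(m(m\Lambda+m^\omega)\,\MM(dD)^2\bigr)
\end{equation}
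operations.
\item[(S)] \cite[Theorem 2]{Schost}. Suppose that the polynomials lie in $\K[U,Y]$, with $|U|=r$ and $|Y|=m$, and that their Jacobian determinant with respect to $Y$ vanishes on no component of their zero set $\cV$. Put $N=r+m$, and let $\rho$ be the degree of the projection of $\cV$ to the $U$-space. Then a geometric resolution of the fiber over a generic point can be lifted to a parametric geometric resolution of $\cV$ with
\begin{equation}\label{costS}
O_{\log}\Bigl(\bigl((\Lambda+N^3)N\,\MM(\rho)+r^2\rho\,\MM(\deg\cV)\bigr)\,\MM_s(4\deg\cV,r)\,N\Bigr)
\end{equation}
operations. We have written this bound in the form used in \cite[Proposition 7]{DJOSS}.
\end{itemize}

\begin{proposition}\label{cost}
Let $F$ have degree at most $d$ and be given by a straight-line program of length $L$. Put $\Lambda=(\sigma+1)^2L$. Let $D$ and $D_0$ be the largest degrees of the varieties defined by initial segments of $h|_w$ and of $h$, respectively.
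\begin{enumerate}
\item Given $\sigma$, $U$ and $W$, a parametric geometric resolution of $\cV$ can be computed by solving one fiber, at cost \eqref{costK}, and lifting it, at cost \eqref{costS}.
\item The index $\sigma$ and suitable sets $U$ and $W$ can be computed with $\Lambda\,((e+\sigma)n)^{O(1)}\,\MM(dD_0)^2$ operations.
\end{enumerate}
Both algorithms are probabilistic. By B\'ezout's inequality, $D$, $D_0$, $\rho$ and $\deg\cV$ are at most $d^m$.
\end{proposition}

\begin{proof}
Differentiation does not increase degrees. Carrying the derivatives of order at most $\sigma$ through the program for $F$, by Leibniz's rule, gives a program of length $O(\Lambda)$ for $h$.

(1) By Lemma~\ref{spec} with $T=U\cup W$, algorithm (K) applies to a generic fiber. Its intermediate varieties are linear sections of those of $h|_w$, so their degrees are at most $D$. Algorithm (S) then applies by Proposition~\ref{variety}(1).

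(2) The procedure is essentially that of \cite[\S3.3]{DJOSS}. For $j=1,2,\dots$, sort the columns of the Jacobian matrix of $F^{[j-1]}$ by decreasing order of derivation, and put it in row echelon form over $\Frac(R_{e+j-1}/I_j)$. By (F2), the column of a variable contains a pivot exactly when that variable is algebraic over the later ones. So the variables without a pivot form a transcendence basis, and those of order less than $e$ among them form a transcendence basis of the subfield generated by $X^{[e-1]}$. Let $r_j$ be the number of the latter, and put $r_0=ne$. Then $r_j$ is the dimension of the prime ideal $I_j\cap R_{e-1}$. By Corollary~\ref{structure}(1), $\sigma$ is the first $j$ with $r_j=r_{j+1}$. Step $\sigma+1$ provides $U$ and $W$.

To carry out step $j$, make a generic linear change of coordinates and give generic values to $ne$ of the new coordinates. By (H2) and Lemma~\ref{spec}, algorithm (K) applies. It computes a nonempty finite subset of $V(I_j)$, of at most $D_0$ points, with coordinate ring of the form $\K[z]/(q_j)$. This subset avoids the zeros and poles of the finitely many pivots, because these lie in a subvariety of dimension less than $ne$. The elimination can therefore be run in $\K[z]/(q_j)$, with the same pivot positions. There are $\sigma+1$ steps, each within the stated bound.
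\end{proof}

Proposition 8 of \cite{DJOSS} records the cost of a variant in which $\cV$ is first put in Noether position. That variant is the algorithm of \cite{GLS} run on $h|_w$. Its only requirement is that $h|_w$ be a reduced regular sequence, so Proposition~\ref{variety}(1) justifies it as well.

\subsection{The semi-explicit system}

Each $u_i\in U$ is a variable $x_k^{(l)}$ with $l<e$. Put $u_i^+=x_k^{(l+1)}$, which belongs to $U\cup Y$. If $u_i^+\in U$, set $(a_i,g_i)=(u_i^+,1)$. If $u_i^+=y\in Y$, set $(a_i,g_i)=(a_y,b_yq_v)$. In both cases $g_i$ divides $g$, and $u_i^+=a_i/g_i$ in $B$.

\begin{definition}
Regard $u_1,\dots,u_r,v$ as independent differential unknowns. The system $\uS$ is defined by the polynomials
\[
\uF=\{\,q,\ g_1\dot u_1-a_1,\ \dots,\ g_r\dot u_r-a_r\,\}.
\]
\end{definition}

It is read off from the resolution, so Proposition~\ref{cost} proves Theorem~\ref{main}(2). The next proposition contains everything we need about the relation between $\Sigma$ and $\uS$.

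\begin{proposition}\label{ring}
The ring $B$ has a derivation extending $\delta$ such that:
\begin{enumerate}
\item the map $R_e\to B$ defining $\Theta$ extends to a differential homomorphism $\Phi:\K\{X\}\to B$ with kernel $[F]$;
\item the differential ring $\K\{U,v\}[1/g]/[\uF]$ is isomorphic to $B$, by the map that fixes $U$ and $v$.
\end{enumerate}
\end{proposition}

\begin{proof}
By (F1), the derivation of $\LL$ extends to each finite extension $E_\fq$. This makes $A$ a differential ring containing $\LL$, embedded diagonally. We denote its derivation by a prime. Differentiating $q(U,v)=0$, we obtain in $A$
\begin{equation}\label{vf}
u_i'=u_i^+=\frac{a_i}{g_i},\qquad
v'=-\frac1{q_v}\Bigl(q^\delta+\sum_{i=1}^r\frac{\partial q}{\partial u_i}\,\frac{a_i}{g_i}\Bigr),
\end{equation}
where $q^\delta$ is obtained by applying $\delta$ to the coefficients of $q$. The right-hand sides lie in $B$, so $B$ is a differential subring of $A$. It contains $X$, hence the whole image of $\K\{X\}\to\LL\subset A$. This proves (1).

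By \eqref{vf}, the equations $\uF$ hold in $B$. So we have a differential homomorphism $\K\{U,v\}[1/g]/[\uF]\to B$. In its source, the polynomials $g_i\dot u_i-a_i$, $\dot q$ and their derivatives express every derivative of $U$ and $v$ as an element of $\K[U,v,1/g]$. The natural ring map from $B$ to the source is therefore surjective. The composite $B\to B$ is the identity, so both maps are bijective.
\end{proof}

Besides Definition~\ref{defindex}, \cite{DJOSS} uses for $\uS$ the index at a minimal prime $\fp$ of $[\uF]$, introduced in \cite{DJMS}. Put $\mu_0=0$. For $k\ge1$, let $\mu_k$ be the corank modulo $\fp$ of the square Jacobian matrix of $\uF^{[k-1]}$ with respect to the derivatives of orders $1,\dots,k$. The \emph{$\fp$-index} is the least $k$ with $\mu_k=\mu_{k+1}$. We prove Theorem~\ref{main}(1) in both senses.

\begin{proposition}\label{indexone}
The differentiation index of $\uS$ is $1$. The ideal $[\uF]:g^\infty$ is radical, and its minimal primes correspond to the irreducible factors of $q$. At each of these primes $\fp$, the system $\uS$ is quasi-regular and has $\fp$-index $1$.
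\end{proposition}

\begin{proof}
Since $\K[U,v]/(q)$ embeds in $B$, Proposition~\ref{ring}(2) gives $[\uF]\cap\K[U,v]=(q)$. This ideal is nonzero and $q\in\uF$, so the index is $1$. The assertions on $[\uF]:g^\infty$ follow from the same isomorphism.

List the polynomials of $\uF,\dot{\uF},\dots$ in their natural order, starting with $q$, and match them with the variables $v,\dot u_1,\dots,\dot u_r,\dot v,\ddot u_1,\dots$. The corresponding Jacobian matrices are triangular, with diagonal entries $q_v$ and $g_i$, which are not in $\fp$. This gives quasi-regularity. In the matrix that defines $\mu_k$, the row of $q$ is zero and the other rows are independent, by the same triangular form. So $\mu_k=1$ for all $k\ge1$.
\end{proof}

\begin{example}\label{pendulum}
Consider the pendulum $\ddot x=\lambda x$, $\ddot y=\lambda y-\gamma$, $x^2+y^2=1$, with $\gamma\ne0$. Taking $U=\{x,\dot x\}$ and $v=y$, as in \cite{DJOSS}, gives
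\[
\dot u_1=u_2,\qquad
2v(1-u_1^2)\,\dot u_2=2\gamma u_1(1-u_1^2)^2-2u_1u_2^2v,\qquad
v^2+u_1^2=1.
\]
On $\cG$ one recovers $\lambda=\gamma v-u_2^2-\dot v^2$, so $[\uF]:g^\infty$ contains $\ddot v+\gamma-v(\gamma v-u_2^2-\dot v^2)$. The constant $(u_1,u_2,v)=(1,0,0)$ solves $\uS$ but does not annihilate this polynomial. Hence $[\uF]$ has a further minimal prime, which contains $g$.
\end{example}

\begin{remark}\label{denominators}
Propositions 9 and 10 of \cite{DJOSS} are worded for $[\uF]$ itself. Example~\ref{pendulum} shows that they must be read with the denominators inverted, as in Proposition~\ref{indexone}. The literal wording does become true after a change of primitive element, as follows.

Let $\ell\in\K[U]$ be the leading coefficient of $q$. Let $\hat q$ be the monic minimal polynomial of $\ell v$; it has degree $\rho$ and coefficients in $\K[U]$. Put $\beta=\ell\cdot\mathrm{disc}(\hat q)\cdot\prod_yb_y$ and $z=\ell v+1/\beta$. The minimal polynomial $\tilde q=\beta^\rho\,\hat q(U,z-1/\beta)\in\K[U,z]$ of $z$ is congruent to $(-1)^\rho$ modulo $\beta$. So $\beta$ is a unit in $\K[U,z]/(\tilde q)$. This ring is therefore the differential ring $B[1/\beta]$, and $\partial\tilde q/\partial z$ is a unit in it. Our proofs now apply with $g_i=1$ and $g=\partial\tilde q/\partial z$. The set $\cG$ becomes the whole hypersurface, and $[\uF]=[\uF]:g^\infty$.
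\end{remark}

\section{Passing between solutions of $\Sigma$ and of $\uS$}\label{solutions}

Now let $\K\subset\C$ and $\delta=0$. We identify $\cG$ and $\cS$ with their sets of complex points. The following two theorems are parts (3) and (4) of Theorem~\ref{main}.

\begin{theorem}\label{lift}
If $\psi:(-\varepsilon,\varepsilon)\to\cG$ is an analytic solution of $\uS$, then $\Theta\circ\psi=j^e\varphi$ for an analytic solution $\varphi$ of $\Sigma$.
\end{theorem}

\begin{proof}
Evaluation at $\psi$ is a differential homomorphism from $\K\{U,v\}[1/g]/[\uF]=B$ to the ring of analytic functions on the interval. Composing it with $\Phi$ gives a differential homomorphism on $\K\{X\}$ that kills $F$. So the image $\varphi$ of $X$ solves $\Sigma$. The image of $X^{[e]}$ is both $j^e\varphi$ and $\Theta\circ\psi$.
\end{proof}

\begin{theorem}\label{recover}
There is a dense Zariski open set $\cO\subset\cS$ with the following property. For every $\xi\in\cO$ there are $\varepsilon>0$ and analytic solutions $\psi:(-\varepsilon,\varepsilon)\to\cG$ of $\uS$ and $\varphi:(-\varepsilon,\varepsilon)\to\C^n$ of $\Sigma$ such that
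\[
j^e\varphi=\Theta\circ\psi,\qquad j^e\varphi(0)=\xi,\qquad j^e\varphi(t)\in\cO\ \text{ for all } t.
\]
Moreover, $\varphi$ is the only analytic solution of $\Sigma$ on this interval whose $e$-jet at $0$ is close to $\xi$ and agrees with $\xi$ in the coordinates of order less than $e$.
\end{theorem}

\begin{proof}
The map $\Theta$ is dominant, since it comes from an inclusion of rings. By Chevalley's theorem its image contains a dense open subset of $\cS$. Remove from this subset the zeros of the polynomials $s_1,\dots,s_n$ of Corollary~\ref{structure}, and call the result $\cO$. It is still dense, because $s_i\notin[F]$.

Let $\xi\in\cO$, and choose $\eta\in\cG$ with $\Theta(\eta)=\xi$. Formulas \eqref{vf} define an explicit analytic differential equation on $\{g\ne0\}\subset\C^{r+1}$, with first integral $q$. By Cauchy's theorem it has an analytic solution $\psi$ with $\psi(0)=\eta$. This solution stays in $\cG$ and solves $\uS$. Theorem~\ref{lift} provides $\varphi$, and $j^e\varphi$ stays in $\cO$ if $\varepsilon$ is small.

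For uniqueness, note that every solution of $\Sigma$ annihilates $p_i$ and $\dot p_i$. As $s_i(\xi)\ne0$, the coordinate $x_i^{(e)}$ of $\xi$ is a simple root of $p_i(U(\xi),\cdot\,)$. So a solution as in the statement has $e$-jet exactly $\xi$ at $0$. By \eqref{explicit}, it satisfies the explicit system $x_i^{(e+1)}=-t_i/s_i$ near $0$. It is therefore determined by $\xi$ near $0$, and on the whole interval by analyticity.
\end{proof}

\begin{remark}\label{local}
Closeness to $\xi$ is part of the uniqueness statement in \cite[Theorem 19]{DJOSS}, and it must also be understood in \cite[Theorem 13]{DJOSS}. For instance, $x\dot x^2=1$ has two solutions with $x(0)=1$.
\end{remark}

\section*{Conclusion}

The reduction of $\Sigma$ to index $1$ comes down to two facts. Once one prolongation brings no new constraint of order less than $e$, the $e$-jets already generate the differential field of the system. The derivation of this field then extends to any finite extension, in particular to those produced by a polynomial system solver. We have kept the primality hypothesis (H1), and we do not address the question, raised in \cite{DJOSS}, of removing it.

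\appendix

\section{Specializing variables in a sequence of prime ideals}

\begin{lemma}\label{spec}
Let $h_1,\dots,h_m\in\K[T,Z]$ be such that every ideal $(h_1,\dots,h_i)$ is prime. Suppose that $\Delta=\det(\partial h/\partial Y)\notin(h_1,\dots,h_m)$ for some set $Y\subset Z$ of $m$ variables. Then, for generic values $\tau$ of $T$, the sequence $h|_\tau$ is a reduced regular sequence in $\K[Z]$, and $\Delta|_\tau$ vanishes on no component of its zero set.
\end{lemma}

\begin{proof}
Let $N=|Z|$ and $V_i=V(h_1,\dots,h_i)$. Where $\Delta\neq0$, the Jacobian matrix of $h_1,\dots,h_i$ with respect to $Y$ has rank $i$. The variety $V_i$ is irreducible and $\Delta$ does not vanish identically on it. So $\dim V_i=|T|+N-i$, and $V_i\cap\{\Delta=0\}$ has smaller dimension. By the theorem on the dimension of fibers, the fiber of $V_i\cap\{\Delta=0\}$ over a generic $\tau$ is empty or has dimension less than $N-i$.

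By (F2), the variables outside $Y$ form a transcendence basis of $\K(V_m)$. So $V_m$ dominates the $T$-space, and the fiber of each $V_i$ over a generic $\tau$ is nonempty. By Krull's theorem, every component of this fiber has dimension at least $N-i$. Hence $\Delta|_\tau$ vanishes on none of these components.

The Jacobian criterion now shows that the ideal $(h_1|_\tau,\dots,h_i|_\tau)$ has height $i$ and is reduced at each of its minimal primes. By Macaulay's unmixedness theorem \cite[Corollary 18.14]{Eis} it has no embedded primes, so it is radical. As this holds for every $i$, the sequence is regular and reduced.
\end{proof}

\end{document}
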